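\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cgC}{\mathcal{C}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[Dimension, height and minors]{The Minor-Closed Classes in which\\ Dimension is Polynomial in Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minor-closed classes of cover graphs for which the dimension of a poset is bounded by a polynomial in its height. The only obstruction is one sequence $J_1,J_2,\dots$ of graphs of treewidth at most~$3$. If a class omits some $J_k$, then dimension is polynomial in height. Otherwise, it can be exponential.
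\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. The \emph{height} of a poset $P$ is the largest size of a chain. The \emph{cover graph} of $P$ joins $x$ to $y$ when $x<y$ and no element lies strictly between them. We direct this edge from $x$ to $y$. The \emph{dimension} $\dim(P)$, introduced by Dushnik and Miller~\cite{DM}, is the smallest number of linear orders whose intersection is~$P$. The \emph{standard example} $S_n$ has minimal elements $a_1,\dots,a_n$ and maximal elements $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. Its height is $2$ and its dimension is~$n$.

Thus height alone does not bound dimension. It does when the cover graph is sparse. Streib and Trotter~\cite{ST} proved this for planar cover graphs, Joret et al.~\cite{JMMTWW} for bounded treewidth and bounded genus, and Walczak~\cite{Wal} for every proper minor-closed class. For such a class, the results of~\cite{JMOW,vdH} give the bound $2^{h^{\Oh(1)}}$ at height~$h$.

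The true rate of growth depends on the class. For planar cover graphs, Kozik, Micek and Trotter~\cite{KMT} obtained the polynomial bound $\Oh(h^6)$, which Gorsky and Seweryn~\cite{GS} lowered to $\Oh(h^3)$. For cover graphs with no $K_5$ minor, Joret, Micek and Wiechert~\cite{JMW} showed that dimension can be exponential in height. We locate the boundary between these two behaviors.

The following is, in essence, the construction from~\cite{JMW}. The graph $J_k$ has two vertices $x_\sigma$ and $y_\sigma$ for every binary string $\sigma$ of length at most~$k$. For every $\sigma$ of length less than $k$, it has the six edges
\[
y_{\sigma0}y_\sigma,\quad y_{\sigma1}y_\sigma,\quad
x_\sigma x_{\sigma0},\quad x_\sigma x_{\sigma1},\quad
y_{\sigma0}x_{\sigma1},\quad y_{\sigma1}x_{\sigma0}.
\]
The two vertices indexed by the empty string are the \emph{roots}, and we call them $x$ and $y$. Direct each edge from its first vertex to its second. For $k\ge1$, this makes $J_k$ the cover graph of a poset of height $2k$. For strings $\sigma,\tau$ of length $k$, we have $y_\sigma<x_\tau$ exactly when $\sigma\neq\tau$. So this poset contains $S_{2^k}$.

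Our main theorem says that nothing else prevents a polynomial bound.

\begin{theorem}\label{thm:main}
For every $k\ge1$, there is a constant $d$ such that every poset of height $h\ge2$ whose cover graph has no $J_k$ minor has dimension at most~$h^d$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\cgC$ be a minor-closed class of graphs, and let $f(h)$ be the supremum of the dimensions of posets of height at most $h$ with cover graphs in $\cgC$. If $\cgC$ omits some $J_k$, then $f(h)\le h^{\Oh(1)}$. Otherwise, $f(h)\ge2^{\lfloor h/2\rfloor}$.
\end{corollary}

In particular, no minor-closed class has a rate of growth strictly between polynomial and exponential. The closest earlier result of this kind is due to Joret, Micek, Pilipczuk and Walczak~\cite{JMPW}. They proved that $f$ is bounded by a constant exactly when $\cgC$ omits the cover graph of one of Kelly's posets~\cite{Kel}.

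The graph $J_3$ has a $K_{3,3}$ minor. For $k\ge3$, the graph $J_k$ contains $2^{k-3}$ disjoint copies of $J_3$, as well as a complete binary tree of depth~$k$. Hence Theorem~\ref{thm:main} gives polynomial bounds when the cover graphs
\begin{itemize}[noitemsep]
\item embed in a fixed surface, even after deleting a bounded number of vertices;
\item exclude $K_{3,3}$, or a fixed number of disjoint copies of it, as a minor; or
\item have bounded pathwidth.
\end{itemize}
On the other hand, $J_k$ is a subgraph of a graph obtained by gluing copies of $K_{3,3}$ along edges in a tree-like fashion. So every $3$-connected minor of $J_k$ is a minor of $K_{3,3}$, and we obtain the following.

\begin{corollary}
Let $H$ be a $3$-connected graph. Dimension is polynomial in height for cover graphs with no $H$ minor if and only if $H$ is a minor of $K_{3,3}$.
\end{corollary}

Here is the plan of the paper. Section~\ref{sec:prelim} collects background material and reduces Theorem~\ref{thm:main} to an induction over larger and larger parts of a tree-decomposition. Section~\ref{sec:bag} treats a single bag, and it is there that we use the planar theorem of~\cite{KMT}. Sections~\ref{sec:rings} and~\ref{sec:minor} carry out the inductive step. We end with some open questions.

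\section{Preliminary Reductions and Background Material}\label{sec:prelim}

We fix $k$. A quantity is \emph{polynomial} if it is at most $h^{\Oh(1)}$, where $h\ge2$ bounds the height and the implied constant depends only on $k$ and on other fixed parameters. When $u\le v$ in a poset, we say that $u$ is \emph{below} $v$ and that $v$ is \emph{above}~$u$. The \emph{level} of $v$ is the largest size of a chain whose greatest element is~$v$.

\subsection{Relations}
Let $M\subseteq A\times B$. We call the members of $A$ \emph{rows} and those of $B$ \emph{columns}. We reserve the word \emph{pair} for a member of $(A\times B)-M$. An \emph{alternating cycle} is a cyclic sequence of pairs $(a_i,b_i)$, with repetitions allowed, such that $a_iMb_{i+1}$ for all~$i$. A shortest alternating cycle in a set of pairs is \emph{strict}: $a_iMb_j$ holds only when $j=i+1$.

Let $\dim(A,B)$ be the least number of colors needed to color the pairs so that no alternating cycle is monochromatic. We call such a coloring \emph{proper}. When $M$ is a partial order, a set of incomparable pairs has no alternating cycle exactly when one linear extension reverses all of them~\cite{TM}. So this agrees with the usual notion of dimension.

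If $A$ and $B$ are partitioned into sets $A_i$ and $B_j$, then $\dim(A,B)\le\sum_{i,j}\dim(A_i,B_j)$. To \emph{split} by some data is to partition the rows and columns according to those data and keep a part of largest dimension. If the data take polynomially many values, this loses a polynomial factor.

The next lemma is a result of Joret, Micek, Ossona de Mendez and Wiechert~\cite{JMOW}, also stated in~\cite[Section~2]{KMT}. The factor in their statement is a weak coloring number of the cover graph, which is polynomial by~\cite{vdH}.

\begin{lemma}\label{lem:top}
Fix $t$. Let $P$ have height at most $h$ and a cover graph with no $K_t$ minor. Let $A$ and $B$ be disjoint sets of minimal and maximal elements, respectively. Then there is $y\in P$ such that
\[
\dim(A,B)\le h^{\Oh(1)}\cdot\bigl(\dim(\{a\in A:a<y\},B)+3\bigr).
\]
\end{lemma}

The following is also known, see~\cite{LW}.

\begin{lemma}\label{lem:traces}
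Fix $t$. If the cover graph of $P$ has no $K_t$ minor and $\emptyset\ne F\subseteq P$, then there are $\Oh(|F|^{t-1})$ distinct sets $\{z\in F:a\le z\}$ with $a\in P$.
\end{lemma}

\begin{proof}
Otherwise, by the Sauer--Shelah lemma, these sets shatter some $\{z_1,\dots,z_t\}$. Let $V_i$ consist of the elements below $z_i$ and below no other $z_j$. The sets $V_i$ are non-empty, disjoint and connected. For $i\ne j$, a maximal element among those below $z_i$ and $z_j$ and no others has neighbors in both $V_i$ and $V_j$. This gives a $K_t$ minor.
\end{proof}

\subsection{A Decomposition without Vortices}
In a tree-decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the graph it induces, with each of its adhesion sets made into a clique.

The \emph{shallow vortex grid} of order $n$ consists of $n$ concentric cycles of length $4n$, joined by $4n$ radial paths, together with the edges $u_{4i-3}u_{4i-1}$ and $u_{4i-2}u_{4i}$ for $1\le i\le n$. Here $u_1,\dots,u_{4n}$ is the innermost cycle. We use the following theorem of Thilikos and Wiederrecht~\cite{TW}.

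\begin{theorem}\label{thm:TW}
For every $n$, there is $g$ such that every graph excluding the shallow vortex grid of order $n$ as a minor has a tree-decomposition in which each torso has Euler genus at most $g$ after the deletion of at most $g$ vertices.
\end{theorem}

\begin{proposition}\label{pro:shallow}
Each $J_k$ is a minor of a shallow vortex grid.
\end{proposition}

\begin{proof}
Take a plane graph in the upper half-plane, with some disjoint quadruples of consecutive vertices on the horizontal axis. In each quadruple, join the first vertex to the third and the second to the fourth. The result is a minor of a shallow vortex grid, as we see by approximating the plane part in a fine grid.

We build a graph of this form with a $J_k$ minor. During the construction, some branch sets have loose ends leading up to infinity, which we list from left to right. We may duplicate an end, and we may join two neighboring ends. We may also exchange the two leftmost ends. To do so, bend them to the left, attach them to the last two vertices of a new quadruple, and continue upward from its first two vertices. Likewise we may exchange the two rightmost ends.

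We show by induction that $J_k$ can be built with ends $(y,x)$. This is trivial for $k=0$. Place two copies side by side, with ends $(y_0,x_0)$ and $(y_1,x_1)$. Duplications and one exchange on the left turn the first list into $(x_0,y_0,y_0,x_0)$. Duplications and two exchanges on the right turn the second into $(y_1,x_1,y_1,x_1)$. Working from the middle, join $x_0$ to $y_1$, then $y_0$ to $x_1$, and then join $y_0$ and $y_1$ to a new vertex $y$. The ends are now $(x_0,y,x_1)$. Exchange the last two, join $x_0$ and $x_1$ to a new vertex $x$, and exchange once more.
\end{proof}

Call a graph embedded in a surface \emph{clean} if it contains no $K_4$ and each of its triangles bounds a face.

\begin{lemma}\label{lem:decomp}
There is a constant $c$ such that every graph with no $J_k$ minor has a tree-decomposition with the following properties. Adhesion sets have size at most $c$. Each torso has at most $c$ vertices, its \emph{apices}, whose deletion leaves a clean graph in a surface of Euler genus at most~$c$.
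\end{lemma}

\begin{proof}
We first claim that a graph $H$ of Euler genus at most $g$ has a tree-decomposition whose torsos become clean, in Euler genus at most $g$, after the deletion of at most $3g+4$ vertices. We use induction on $|V(H)|$, and we may assume $|V(H)|>4$.

If a clique, possibly empty, separates $H$, decompose both sides and join two bags containing the clique. Otherwise, take a cellular embedding of least Euler genus. If some triangle does not separate the surface, deleting its vertices lowers the Euler genus. Then decompose the rest and add these three vertices to every bag. In the remaining case, every triangle separates the surface but not the graph, so it bounds a face. The four faces of a $K_4$ would make up the whole surface, so $H$ is clean. This proves the claim.

Apply Theorem~\ref{thm:TW} and Proposition~\ref{pro:shallow}. Refine each torso using the claim, adding its deleted vertices to all the new bags. Each old adhesion set is a clique of the old torso, so it lies in a new bag, and the refinements can be joined together. Finally, adhesion sets are cliques of torsos, so they have bounded size.
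\end{proof}

\subsection{A Reduction to Samples}
Consider a poset whose cover graph has no $J_k$ minor, and root the tree $T$ of a decomposition given by Lemma~\ref{lem:decomp}. For each element $z$, add a new minimal element $z^-$ covered only by $z$ and a new maximal element $z^+$ covering only~$z$. Call the elements $z^-$ rows and the elements $z^+$ columns. Give them new leaves of $T$, with bags $\{z^-,z\}$ and $\{z,z^+\}$. Let $P$ be the resulting poset, $G$ its cover graph and $h$ its height. As $J_k$ has minimum degree $2$, the graph $G$ still has no $J_k$ minor. It suffices to bound the dimension of the order relation between rows and columns.

For a node $v$ of $T$, let $\partial v$ be the adhesion set between $v$ and its parent; this is empty for the root. The \emph{interior} $G_v$ is the set of vertices that occur only in the bags of $v$ and its descendants. A row or column in $G_v$ is \emph{under} $v$. The \emph{type} at $v$ of a row $a$ under $v$ is $\{z\in\partial v:a\le z\}$. Types of columns are defined dually. An element outside $G_v$ is above $a$ exactly when it is above a member of this type.

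A \emph{piece} is a subtree of $T$ containing none of the new leaves. Its \emph{branches} are the nodes outside it whose parents are in it. A \emph{sample} of a piece is a relation $(A,B,M)$ such that:
\begin{enumerate}
\item $A$ consists of at most one row under each branch, and $B$ of at most one column under each branch;
\item $a<b$ implies $aMb$, and the converse holds when $a$ and $b$ are under different branches.
\end{enumerate}

Number the vertices of each adhesion set, so that types become subsets of $\{1,\dots,c\}$. The type of a row or column at a node determines its type at the parent. So each edge of $T$ carries two maps on these subsets, one for rows and one for columns. When $u$ is an ancestor of $v$, let $\lambda(u,v)$ be the composition that takes types at $v$ to types at $u$. These compositions lie in a finite semigroup depending only on~$c$.

Following~\cite{JMPW}, we apply Colcombet's theorem~\cite{Col}, in the form stated there. It assigns to the non-root nodes of $T$ \emph{values} in $\{1,\dots,\ell\}$, where $\ell$ is the size of the semigroup, with the following property. Call a node $v$ and a proper ancestor $u$ \emph{$j$-neighbors} if both have value $j$ and no node between them has a larger value. Then
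\begin{equation}\label{eq:ramsey}
\lambda(u,v)\circ\lambda(u',v')=\lambda(u,v)
\end{equation}
whenever $u,v$ are $j$-neighbors and $u',v'$ are $j$-neighbors.

Delete the new leaves, and delete the edge from each node of value greater than $j$ to its parent. The remaining components are the \emph{$j$-pieces}. A $0$-piece is a single node. There is one $\ell$-piece, and the order relation between all rows and all columns is a sample of it. So Theorem~\ref{thm:main} is a consequence of the next lemma.

\begin{lemma}\label{lem:pieces}
For each $j\in\{0,\dots,\ell\}$, samples of $j$-pieces have polynomial dimension.
\end{lemma}

\section{Samples of a Single Bag}\label{sec:bag}

In this section we prove Lemma~\ref{lem:pieces} for $j=0$. The first lemma, and its proof, are an abstract form of the argument for the doubly exposed case in~\cite{KMT}, which in turn goes back to~\cite{ST}.

\begin{lemma}\label{lem:ordered}
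Let the rows and the columns of a relation be linearly ordered by $\prec$. Suppose that for all $a\prec a'$ and $b\prec b'$,
\begin{equation}\label{eq:cross}
aMb\text{ and }a'Mb'\quad\text{imply}\quad aMb'\text{ or }a'Mb.
\end{equation}
Let $s$ be the largest size of a set of pairs every two of which form an alternating cycle. Then $\dim(A,B)\le s^2$.
\end{lemma}

\begin{proof}
Write $(a,b)\sqsubset(a',b')$ when these pairs form an alternating cycle and $a\prec a'$. Then $b\prec b'$ by~\eqref{eq:cross}. Suppose $(a,b)\sqsubset(a',b')\sqsubset(a'',b'')$. Applying~\eqref{eq:cross} to $aMb'$ and $a'Mb''$ gives $aMb''$. Applying it to $a'Mb$ and $a''Mb'$ gives $a''Mb$. So $\sqsubset$ is a partial order of height at most~$s$.

Color each pair by the sizes of the longest chain starting at it and the longest chain ending at it. Suppose that $(a_1,b_1),\dots,(a_m,b_m)$ is a monochromatic strict alternating cycle, with $a_1$ its first row. Clearly $m\ge3$. By~\eqref{eq:cross}, $a_i\prec a_j$ implies $b_{j+1}\prec b_{i+1}$. In particular, $b_1\prec b_2$. Also, $a_2Mb_1$ fails.

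Suppose $a_m\prec a_2$. We have $(a_1,b_1)\sqsubset(a_m,b_2)$. If $(a_2,b_2)\sqsubset(a,b)$, then~\eqref{eq:cross} applied to $a_mMb_1$ and $a_2Mb$ gives $a_mMb$, so $(a_m,b_2)\sqsubset(a,b)$. Hence a longer chain starts at $(a_1,b_1)$ than at $(a_2,b_2)$.

Suppose $a_2\prec a_m$, so that $b_1\prec b_3$. We have $(a_1,b_3)\sqsubset(a_2,b_2)$. If $(a,b)\sqsubset(a_1,b_1)$, then~\eqref{eq:cross} applied to $aMb_1$ and $a_2Mb_3$ gives $aMb_3$, so $(a,b)\sqsubset(a_1,b_3)$. Hence a longer chain ends at $(a_2,b_2)$ than at $(a_1,b_1)$. Both cases are contradictions.
\end{proof}

A row and a column attached to the same facial triangle cannot always be drawn together without a crossing. The matching in the next lemma allows for this.

\begin{lemma}\label{lem:flat}
Fix $g$ and $t$. Let $D$ be an acyclic digraph with no $K_t$ minor, whose directed paths have at most $h$ vertices. Let $A$ and $B$ be disjoint sets of sources and sinks, respectively, all of degree at most $4$. Suppose that contracting some matching of edges from $A$ to $B$ gives a graph of Euler genus at most $g$. Then reachability from $A$ to $B$ has polynomial dimension.
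\end{lemma}

\begin{proof}
Order $D$ by reachability. By Lemma~\ref{lem:top} and its dual, we may assume that some $y$ is above all rows and some $x$ is below all columns. We may take $x$ and $y$ outside the original set $A\cup B$. Indeed, if $y\in B$, split the rows according to an in-neighbor of $y$ that they are below. If that neighbor is itself a row, only one row remains. The argument for $x$ is dual. We may also assume that $x\ne y$ and that some row is below some column.

Keep only the vertices on directed paths from a row to $y$, from $x$ to a column, or from a row to a column. Contract the remaining matching edges. The resulting graph $H$ is connected and has radius $\Oh(h)$. Embed it cellularly with Euler genus at most $g$. The tree--cotree construction~\cite{Epp}, applied to a breadth-first search tree, gives a connected subgraph $C$ with $\Oh(h)$ edges such that $x,y\in C$ and cutting along $C$ produces a closed disc.

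Discard the rows and columns whose images lie on $C$. Each costs one color. Let $F$ be the set of vertices of $D$ whose images lie on $C$. Split by comparabilities with $F$, using Lemma~\ref{lem:traces} and its dual. If any pair remains, then no directed path from a row to a column meets~$F$.

Each row has a directed path to $y$. Stop it where it first meets $C$, and split by the boundary vertex of the disc at which it ends. Do the dual for columns. Now all rows reach one boundary vertex $y'$, and all columns are reached from one boundary vertex $x'$, through the inside of the disc. Neither is a contracted vertex, and so $x'\ne y'$. We choose these paths to form a tree rooted at $y'$ and a tree rooted at~$x'$.

Draw pairwise disjoint curves $\gamma_a$ from the rows to boundary points near $y'$, closely following the first tree. Draw pairwise disjoint curves $\delta_b$ from the columns to boundary points near $x'$, closely following the second. Order the rows, and the columns, clockwise by the ends of their curves.

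We verify~\eqref{eq:cross}. Let $R$ be a directed path from $a$ to $b$, and $R'$ one from $a'$ to $b'$. The curves $\gamma_a\cup R\cup\delta_b$ and $\gamma_{a'}\cup R'\cup\delta_{b'}$ have interleaved ends, so they meet. Thus $\gamma_a\cup R$ meets $R'\cup\delta_{b'}$, or $\gamma_{a'}\cup R'$ meets $R\cup\delta_b$. In the first case, a directed path starting at $a$ and a directed path ending at $b'$ share a vertex of $H$. Either they share a vertex of $D$, or $ab'$ is a matching edge. So $a<b'$. In the second case, $a'<b$.

It remains to bound the number $s$ of Lemma~\ref{lem:ordered}. Among $s$ pairs as in that lemma, each is joined by matching edges to at most two others. So we can keep at least $s/3$ of them with no matching edge between them. Delete all other rows and columns, and the vertices of $F$. What remains of $D$ is planar and defines a poset of dimension at least $s/3$. By~\cite{KMT}, $s=\Oh(h^6)$.
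\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces} for $j=0$]
Consider a sample of a single node. Split by comparabilities with the apices of its torso. If any pair remains, no apex lies between a row and a column. For a branch $w$, call the set of non-apex vertices of $\partial w$ the \emph{base} of the row and of the column under $w$. A base is a clique with at most three vertices.

Form a digraph $D$ on the non-apex vertices of the torso, the rows and the columns. Include each edge of the torso whose ends are comparable, directed upward. Join each row to the vertices of its base above it, and each column from the vertices of its base below it. Directed paths in $D$ give comparabilities of $P$. Conversely, a comparability between a row and a column under different branches is given by a directed path in $D$. After splitting by the positions of their neighbors in the base, rows with the same base have the same neighbors, and likewise for columns. Keep one representative row and one representative column for each base, where they exist.

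First consider pairs whose row and column have different bases. Add an edge between the two representatives of each base. Contracting these edges leaves vertices that can be drawn in the surface, since the triangles are facial. The digraph also excludes a fixed clique minor, being a subgraph of a clique-sum of a graph of bounded genus with graphs on at most five vertices. So Lemma~\ref{lem:flat} applies. Color each of our pairs as its representatives are colored. An alternating cycle maps to an alternating cycle, so this coloring is proper.

Now consider pairs whose row and column have the same base, and keep only the bases of such pairs. The two representatives of such a base are not joined by a directed path in $D$. So they have disjoint neighborhoods, and they can be drawn in the surface separately. Apply Lemma~\ref{lem:flat} with the empty matching. Order the branches linearly. Color a pair by the color of its representatives, and by whether the branch of its row precedes, equals or follows the branch of its column.

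A monochromatic alternating cycle using several bases would give one among the representatives. Within one base, $aMb'$ holds only when $a$ and $b'$ are under the same branch, and the second part of the color rules out a cycle.
\end{proof}

\section{Rings of Modules}\label{sec:rings}

From now on, $j\ge1$, and we assume that samples of $(j-1)$-pieces have polynomial dimension. We show that a sample of a $j$-piece with very large dimension contains a cyclic arrangement of disjoint parts, each of large dimension.

Fix a $j$-piece. Let $T'$ be the tree whose nodes are the top nodes of the $(j-1)$-pieces inside it, together with its branches, with ancestors as in $T$. The children of a non-leaf node $v$ of $T'$ are the branches of the $(j-1)$-piece of $v$. In this section, parents, children and depth refer to $T'$. A node that is neither the root nor a leaf is a \emph{joint}. All joints have value~$j$.

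A sample is \emph{stable} if the following holds whenever a joint $v$ has a joint $u$ as its parent: all its rows under $v$ have the same type at $u$, and so do all its columns under~$v$. Restrictions of stable samples are stable.

Any sample can be made stable by splitting into boundedly many parts. Indeed, let $\rho$ and $\rho'$ be the row maps of any two pairs of $j$-neighbors. By~\eqref{eq:ramsey}, $\rho\rho'=\rho$ and $\rho'\rho=\rho'$. So all these maps have the same fibers, and each sends every fiber into itself. The types of a row at all joints above it therefore lie in one fiber. Split by this fiber, and do the same for columns.

Fix a stable sample. A \emph{module} at a non-root node $v$ consists of all its rows under $v$ of one type at $v$ and all its columns under $v$ of one type at $v$. Given $L>1$, a module is \emph{heavy} if its dimension is at least $L$, and \emph{light} otherwise. Modules at leaves are light.

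Let $Q$ and $Q'$ be modules at incomparable nodes. If some row of $Q$ is below some column of $Q'$, then every row of $Q$ is below every column of $Q'$, and we write $Q\to Q'$. A \emph{ring} is a cyclic sequence $Q_1,\dots,Q_m$ of heavy modules at pairwise incomparable nodes, with $m\ge2$, such that for $i\ne i'$ we have $Q_i\to Q_{i'}$ exactly when $i'=i+1$.

\begin{lemma}\label{lem:ring}
There is a constant $C$ with the following property. If the heavy modules of a stable sample are colored with $\chi\ge1$ colors and no ring is monochromatic, then the sample has dimension at most $h^CL\chi$.
\end{lemma}

\begin{proof}
Let $v$ be a joint whose parent $u$ is a joint, and suppose that the sample has a row and a column under $v$. Let $U_v$ be the set of elements above a member of the common type at $u$ of the rows under $v$. Define $D_v$ dually. The \emph{signature} of $v$ lists, with multiplicity, the levels of the minimal elements of $U_v$ and those of the maximal elements of $D_v$. There are polynomially many signatures. Give the root one special signature and its children another.

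\smallskip\noindent\textbf{Claim.}
Let $v'$ be a proper descendant of $v$ with the same signature, and let $u'$ be its parent. If a row under $v'$ is below a column $b$ that is not under $u'$, then all rows of the sample under $v$ are below $b$. The dual statement holds as well.

\smallskip
We have $b\in U_{v'}$, so it suffices to show that $U_v=U_{v'}$. Clearly $U_v\subseteq U_{v'}$. Suppose that the two sets have the same minimal elements at all levels less than $i$. A minimal element $z$ of $U_v$ at level $i$ is above a minimal element $z'$ of $U_{v'}$. If $z'\ne z$, then $z'$ has smaller level and so lies in $U_v$, which is impossible. So $z$ is minimal in $U_{v'}$. As the signatures agree, the minimal elements at level $i$ are the same. The claim follows by induction on~$i$.

\smallskip
The \emph{home} of a pair is the lowest node at which it belongs to a heavy module, or the root if there is no such node. A pair with home $v$ is \emph{wide} if its row and column are under different children of $v$. Otherwise it is \emph{narrow}, and it belongs to a light module at a child of~$v$.

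The color of a pair with home $v$ records the signature of $v$, the depth of $v$ modulo $3$, whether the pair is wide, and the types $(\theta,\eta)$ of its row and column at the children of $v$ that they are under. Unless $v$ is the root, it also records their types at $v$ and the given color of their module at $v$. We add one last part.

For wide pairs, choose under each child of $v$ a representative row of type $\theta$ and a representative column of type $\eta$, where they exist. Declare representatives under the same child to be related. This is a sample of the $(j-1)$-piece of $v$. Color it properly with polynomially many colors, and record the color of the representatives of the pair.

For narrow pairs, consider the light modules with types $(\theta,\eta)$ at the children of $v$. Choose a representative pair in each one that has a pair. These again form a sample of the $(j-1)$-piece of $v$, which we color properly. Record the color of the representative. Record also the color of the pair itself in a proper coloring of its light module with fewer than $L$ colors.

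We have used $h^{\Oh(1)}L\chi$ colors. Suppose that some alternating cycle is monochromatic. Let $v_1,\dots,v_m$ be those homes of its pairs that have no other such home as an ancestor. Call a pair of the cycle \emph{deep} if its home is not among these. Its home is then at least three generations below some~$v_i$.

Suppose $m\ge2$. The pairs of the cycle with home $v_i$ lie in one heavy module $Q_i$. Consider a step of the cycle from a pair under $v_i$ to a pair under $v_{i'}$, with $i\ne i'$. It is a comparability $a<b$. All rows of $Q_i$ are below $b$: use the claim if the first pair is deep, and equality of types otherwise. The dual argument now gives $Q_i\to Q_{i'}$. So these modules contain a directed cycle, and a shortest one is a monochromatic ring. This is a contradiction.

Thus $m=1$, and we write $v=v_1$. Each deep pair is under a grandchild $w'$ of $v$. The column of the next pair is also under $w'$, since otherwise the claim would put it above its own row. Dually, the row of the previous pair is under $w'$. So each maximal run of deep pairs lies under one grandchild of $v$, together with the row just before it and the column just after it.

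Suppose that the pairs are wide. Delete the deep pairs and replace the others by their representatives. Since representatives under the same child are related, we get a monochromatic alternating cycle, which is impossible.

Suppose that the pairs are narrow. Assume that there is a run of deep pairs, under a grandchild $w'$ with parent $w$. By stability, its rows have the same type at $w$ as the row just before it, namely $\theta$. Similarly, its columns have type $\eta$ at $w$. The module at $w$ with these types contains the heavy module of a deep pair. But it is also the light module of the pair just before the run. So there are no deep pairs. Now the cycle either lies in one light module, or gives an alternating cycle of representatives. Both contradict the last part of the coloring.
\end{proof}

\section{Building the Minor}\label{sec:minor}

We now complete the inductive step. Suppose that Lemma~\ref{lem:pieces} fails for $j$. Then for each $n$, there is a poset as in Section~\ref{sec:prelim}, of some height $h_n$, with a stable sample of a $j$-piece whose dimension is at least $h_n^{\,n}$. We will find a $J_k$ minor in one of the cover graphs.

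To avoid tracking exponents, we work with the whole sequence. An \emph{instance} is a choice, for each $n$ in an infinite set, of a restriction of the $n$th sample to some of its rows and columns. We always discard rows and columns that belong to no pair of the restriction. An instance is \emph{large} if its dimensions $d_n$ satisfy $\log d_n/\log h_n\to\infty$. A \emph{subinstance} is obtained by further restriction and by passing to a subsequence.

Elements, modules and paths are likewise chosen for each $n$, and we suppress the index. Whenever boundedly many alternatives arise, we pass to a subsequence on which one of them always holds. Splitting a large instance into polynomially many parts leaves a large instance.

We always apply Lemma~\ref{lem:ring} with $L=\sqrt{d_n}$. Then heavy modules of a large instance are large, and every coloring of them with polynomially many colors has a monochromatic ring.

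\subsection{Ceilings and Floors}
A \emph{ceiling} of an instance is an element above all its rows. A \emph{floor} is an element below all its columns. No ceiling is below a column of the instance, and no floor is above a row.

Two ceilings of a large instance are \emph{independent} if no large subinstance has a ceiling below both. A ceiling is \emph{final} if no large subinstance has a ceiling strictly below it. The definitions for floors are dual.

There are at most $c$ pairwise independent ceilings. To see this, take $c+1$ ceilings, and color each heavy module by the set of those that lie in the interior at its node. The interiors of a monochromatic ring are disjoint, so they contain none. Take one module of the ring. Each of our ceilings is above one of the at most $c$ members of its row type, and these members are ceilings of the module. So two of our ceilings are not independent. Dually, there are at most $c$ pairwise independent floors.

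Choose a large instance, pairwise independent ceilings $y^1,\dots,y^p$ and pairwise independent floors $x^1,\dots,x^q$, so as to maximize
\[
p+q+\#\{\alpha:y^\alpha\text{ is final}\}+\#\{\beta:x^\beta\text{ is final}\}
+\#\{(\alpha,\beta):x^\beta\not\le y^\alpha\}.
\]
To \emph{refine} such a system is to pass to a large subinstance, replace each $y^\alpha$ by a ceiling below it, and replace each $x^\beta$ by a floor above it, leaving the final ones unchanged. A \emph{frame} is a refinement of the chosen system. An index $\alpha$ or $\beta$ is \emph{live} if its ceiling or floor in the chosen system is not final. We use the same word for the corresponding ceiling or floor of any frame.

Refinement preserves independence, finality and the relations $x^\beta\not\le y^\alpha$. So every frame attains the maximum. This gives the following facts and their duals.
\begin{enumerate}[label=(F\arabic*)]
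\item\label{F1} Whether $x^\beta\le y^\alpha$ holds does not depend on the frame.
\item\label{F2} If $z$ is any ceiling of the instance of a frame, then the frame has a refinement in which some $y^\alpha$ is below $z$.
\item\label{F3} If $\alpha$ is live, every frame has a refinement in which $y^\alpha$ is strictly smaller.
\end{enumerate}
Indeed, if \ref{F2} failed, we could add $z$ to the list of ceilings. If \ref{F3} failed, we would have one more final ceiling.

The \emph{territory} of a frame is the set of vertices on directed paths of $G$ from one of its rows to one of its columns, from a row to a live ceiling, or from a live floor to a column. Territories only shrink under refinement.

A directed path starting at a live ceiling $y^\alpha$ has no other vertex in the territory. Such a vertex would be below a column or below some $y^{\alpha'}$. The first is impossible, and the second contradicts acyclicity or independence. The dual statement holds for paths ending at a live floor.

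\subsection{Splitting a Frame}
For each node $v$ and all $z,z'\in\partial v$, fix a directed path from $z$ to $z'$ with all inner vertices in $G_v$, if there is one. Let $F_v$ be the union of $\partial v$ and these paths. It is a union of boundedly many chains.

\begin{proposition}\label{pro:core}
Let $Q$ be a large module, at a node $v$, of the instance of a frame $\Phi$. Then $\Phi$ has a refinement on a subinstance of $Q$ such that:
\begin{enumerate}
\item each member of the row type of $Q$ is above some $y^\alpha$, and each member of the column type is below some $x^\beta$;
\item the territory lies in $G_v-F_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split $Q$ by comparabilities with $F_v$. Then every element of $F_v$ above a row is a ceiling, and these elements have boundedly many minimal members. Apply~\ref{F2} to each of them, and do the dual for columns. This gives~(i). Denote the current ceilings by $\tilde y^\alpha$. Now apply~\ref{F3} and its dual to all live indices, and denote the resulting ceilings by~$y^\alpha$.

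Let $z\in F_v$ be above a row. It is a ceiling, so it is below no column. Also $\tilde y^{\alpha'}\le z$ for some $\alpha'$. If $z\le y^\alpha$ with $\alpha$ live, then $\tilde y^{\alpha'}<\tilde y^\alpha$, which is impossible. Together with the dual argument, this shows that the territory avoids $F_v$. Each path defining the territory has an end in $G_v$ and avoids $\partial v$, so it lies in~$G_v$.
\end{proof}

Fix a frame $\Phi$, with ceilings $y^\alpha$ and floors $x^\beta$. For each $n$ and each heavy module, choose a restriction of largest dimension having refined ceilings and floors that satisfy (i) and~(ii). Call it the \emph{core} of the module; if there is none, count its dimension as zero. Apply Proposition~\ref{pro:core} to the modules whose cores have least dimension, and pass to the resulting subsequence. Now any choice of one core for each $n$ is a frame.

Color each heavy module by the levels of the ceilings and floors of its core, index by index, and by the set of ceilings and floors of $\Phi$ that lie in the interior at its node. Take a monochromatic ring $Q_1,\dots,Q_m$, at nodes $v_1,\dots,v_m$. Its length may depend on $n$. The interiors $G_{v_i}$ are disjoint, so they contain no $y^\alpha$ and no $x^\beta$. Let $\Phi_i$ be the core of $Q_i$, with ceilings $y_i^\alpha$, floors $x_i^\beta$ and territory $\tau_i$. The sets $\tau_i$ are pairwise disjoint. By the definition of a ring,
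\begin{equation}\label{eq:ring}
y_i^\alpha\le x_{i'}^\beta\quad\text{implies}\quad i'=i+1.
\end{equation}

Conversely, a path from a row of $Q_i$ to a column of $Q_{i+1}$ passes through the row type of $Q_i$ and then through the column type of $Q_{i+1}$. By~(i), we have $y_i^\alpha\le x_{i+1}^\beta$ for some $\alpha$ and $\beta$. The index $\alpha$ is live, since a final ceiling is above all rows of $\Phi$, including those of $\Phi_{i+1}$. Dually, $\beta$ is live. Let $R_i$ be a directed path from $y_i^\alpha$ to $x_{i+1}^\beta$.

Each $\tau_i$ is connected. Indeed, there are a live ceiling and a live floor, so it is enough that some row of $\Phi_i$ is below one of its columns. If none were, its relation would be contained in a matching, and its dimension would be at most~$3$.

For $i\in\{1,2\}$, let $W_i$ be a union of directed paths from $y_i^\alpha$ to $y^\alpha$, one for each live $\alpha$. Let $V_i$ be a union of directed paths from $x^\beta$ to $x_i^\beta$, one for each live $\beta$. Whenever one of the paths we have chosen, including the paths $R_i$, enters an interior $G_{v_i}$ and leaves it again, reroute that portion through $F_{v_i}$. All these paths, and all the sets $\tau_i$, lie in the territory of $\Phi$. Put
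\[
R=R_2\cup\tau_3\cup R_3\cup\dots\cup\tau_m\cup R_m,
\]
so that $R=R_2$ when $m=2$. This set is connected.

\begin{proposition}\label{pro:split}
The following statements hold.
\begin{enumerate}
\item The set $W_i$ meets $\tau_1\cup\tau_2$ only in the first vertices of its paths, and $V_i$ only in the last vertices of its paths.
\item The path $R_1$ meets $\tau_1\cup\tau_2$ only in its ends. The set $R$ meets it only in the first vertex of $R_2$ and the last vertex of $R_m$.
\item The path $R_1$ avoids $W_2$, $V_1$ and $R$. The set $R$ avoids $W_1$ and $V_2$.
\item The sets $W_1\cup W_2$ and $V_1\cup V_2$ are disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
After the rerouting, one of our paths can meet $\tau_i$ only if it has an end in $G_{v_i}$. In that case it starts at a live ceiling of $\Phi_i$ or ends at a live floor of $\Phi_i$. For $i\in\{1,2\}$, we have seen that it then has no other vertex in $\tau_i$. This proves (i) and~(ii). It also shows that $R_1$ and the sets $W_i$ and $V_i$ avoid $\tau_3,\dots,\tau_m$.

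When two directed paths meet, the first vertex of each is below the last vertex of the other. So (iii) follows from~\eqref{eq:ring}.

For (iv), suppose that the path from $y_i^\alpha$ to $y^\alpha$ meets the path from $x^\beta$ to $x_{i'}^\beta$. Then $y_i^\alpha\le x_{i'}^\beta$, so $i\ne i'$. Also $x^\beta\le y^\alpha$, so $x_{i'}^\beta\le y_{i'}^\alpha$ by~\ref{F1}. Hence $y_i^\alpha\le y_{i'}^\alpha$. But these elements lie in disjoint territories and have the same level, a contradiction.
\end{proof}

\subsection{Assembling the Branch Sets}
A \emph{weak model} of $J_r$ in a frame assigns disjoint non-empty subsets of the territory to the vertices of $J_r$, with an edge of $G$ between the sets of any two adjacent vertices. The sets of non-root vertices must be connected. The set $Y$ of the root $y$ must contain all live ceilings, and each of its components must contain one. The set $X$ of the root $x$ must satisfy the same conditions for the live floors. The model is \emph{strong} if $Y$ and $X$ are connected too. A strong model gives a $J_r$ minor in~$G$.

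\begin{proposition}\label{pro:model}
For every $r\ge0$, every frame has a strong model of $J_r$ for infinitely many~$n$.
\end{proposition}

\begin{proof}
The live ceilings and live floors of a frame form a weak model of $J_0$. We alternate between two steps. In each, we take an arbitrary frame $\Phi$ and use the objects constructed above.

First suppose that every frame has a weak model of $J_r$. Take one in $\Phi_1$, with root sets $Y_1$ and $X_1$. Take a pair $(a,b)$ of $\Phi_2$. Add to $Y_1$ the sets $W_1$ and $W_2$, and directed paths from $a$ to the live ceilings of $\Phi_2$. Add to $X_1$ the sets $V_1$ and $V_2$, and directed paths from the live floors of $\Phi_2$ to $b$. Both sets are now connected. By Proposition~\ref{pro:split}, and since $a\not\le b$, they avoid each other and all the other sets. This is a strong model of $J_r$ in~$\Phi$.

Now suppose that every frame has a strong model of $J_r$. Passing to subsequences twice, take such models in $\Phi_1$ and $\Phi_2$, with root sets $Y_i$ and $X_i$. Let $Y$ consist of the vertices that can be reached in the digraph $W_1\cup W_2$ both from a live ceiling of $\Phi_1$ and from one of $\Phi_2$. Each path of $W_i$ starts outside $Y$, by Proposition~\ref{pro:split}(i). It ends in $Y$, and it stays in $Y$ once it enters.

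Therefore the sets $Y_i'=Y_i\cup(W_i-Y)$ are connected, disjoint and adjacent to $Y$. Moreover, $Y$ contains the live ceilings of $\Phi$, and each of its components contains one. Define $X$, $X_1'$ and $X_2'$ dually. By Proposition~\ref{pro:split}, these six sets and the non-root sets of the two models are pairwise disjoint.

By~\eqref{eq:ring}, no path $R_i$ meets $Y$ or $X$. Neither do $\tau_3,\dots,\tau_m$. So $R_1$ meets $Y_1'$ and $X_2'$ and none of our other sets, while $R$ meets $Y_2'$ and $X_1'$ and none of the others. Recall that $R_1$ and $R$ are connected and disjoint. Add to $Y_1'$ the inner vertices of a shortest path in $R_1$ between $Y_1'$ and $X_2'$. Add to $Y_2'$ those of a shortest path in $R$ between $Y_2'$ and $X_1'$. We obtain a weak model of $J_{r+1}$ in $\Phi$, with root sets $Y$ and~$X$.
\end{proof}

For $r=k$, Proposition~\ref{pro:model} contradicts the assumption that the cover graphs have no $J_k$ minor. This proves Lemma~\ref{lem:pieces}, and with it Theorem~\ref{thm:main}.

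\section{Closing Comments}

Section~\ref{sec:minor} argues by compactness, and we have not extracted a value for the exponent $d$ in Theorem~\ref{thm:main}. How does the best exponent depend on $k$? It would also be interesting to know which minor-closed classes admit a bound that is linear in height.

Corollary~\ref{cor:dichotomy} shows that standard examples alone detect the threshold. If the standard examples in posets with cover graphs in a minor-closed class have subexponential size in terms of height, then dimension is polynomial in height. Blake, Hodor, Micek, Seweryn and Trotter~\cite{BHMST} proved that for planar cover graphs, dimension is bounded in terms of the largest standard example, and they conjectured the same for every proper minor-closed class. We do not settle this conjecture. Our argument depends on height both in Lemma~\ref{lem:flat} and in the colorings by levels.

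\end{document}
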